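\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\HH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\boldsymbol e}

\begin{document}

\title[The optimal exponent for small zeros avoiding varieties]{The optimal exponent for small zeros of quadratic forms avoiding a union of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global field of characteristic not $2$, and let $F$ be a quadratic form of rank $r$ on a subspace $V$ of $K^N$. Let $s\ge1$ be the least Witt index of $F$ at a real place, with $s=\lfloor r/2\rfloor$ if there is no such place. We prove that if $r-s\ge7$, and in particular if $r\ge13$, then a union of varieties which misses some zero of $F$ misses a basis of $V$ consisting of zeros of height $\ll H(F)^e\cH(V)^{1+2e/r}$. Here $e=\max\{r/(2s),(r-1)/(r-2)\}$. This exponent is best possible for every such $K$, $r$ and $s$. The result sharpens theorems of Chan, Fukshansky and Henshaw and of Gaudron and R\'emond.
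\end{abstract}

\maketitle

\section{Introduction and statement of results}

By a theorem of Cassels \cite{Ca}, an isotropic rational quadratic form $F$ has a zero whose height is bounded by a power of $H(F)$. Masser \cite{Ma} found the best power, $H(F)^{N/2}$ in $N$ variables, when the zero must lie off a hyperplane. Fukshansky \cite{Fu} and Dietmann \cite{Di} treated several hyperplanes, and Chan, Fukshansky and Henshaw \cite{CFH} allowed any finite union of varieties over a global field. The exponents in these results grow linearly with the number of variables. Masser's extremal forms, however, have Witt index one over $\mathbb R$. Our aim is to find the correct exponent for each field and each signature.

Throughout, $K$ is a global field of characteristic not $2$, $F$ is a quadratic form in $N$ variables over $K$, and $V\subseteq K^N$ is a subspace of dimension $L$. We write $r$ for the rank of $(V,F)$ and $\omega$ for its Witt index, so that maximal totally isotropic subspaces have dimension $m=L-r+\omega$. Given finite sets $\mathcal S_1,\dots,\mathcal S_k$ of homogeneous polynomials over $K$, put
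$$\Z=\bigcup_{i=1}^k\{x\in K^N:P(x)=0\text{ for all }P\in\mathcal S_i\},\qquad M=\sum_{i=1}^k\max_{P\in\mathcal S_i}\deg P.$$
The heights $H$, $h$ and $\cH$ are recalled in Section~\ref{prelim}.

Suppose that $F$ has a nontrivial zero in $V\setminus\Z$. Theorem 1.1 of \cite{CFH} gives $m$ linearly independent such zeros of height $\ll H(F)^{(9L+11)/2}\cH(V)^{9L+12}$. Over number fields, Gaudron and R\'emond \cite[Theorem 7.1]{GR} (see also \cite[Theorem 1.1]{CF}) obtained one with
\begin{equation}\label{GR}
H(x)\ll H(F)^{(r-\omega+1)/2}\,\cH(V)^2 .
\end{equation}
When nothing has to be avoided, a large Witt index helps much more. Schlickewei \cite{Sl} proved the exponent $(r-\omega)/(2\omega)$ over $\mathbb Q$, and Schmidt \cite{Sm} gave matching examples.

If $K$ has real places, let $s$ be the least Witt index of $(V,F)$ over a real completion of $K$. Otherwise let $s=\lfloor r/2\rfloor$. Thus $\omega\le s\le r/2$. Put
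$$e=e(r,s)=\max\Big\{\frac r{2s},\ \frac{r-1}{r-2}\Big\}.$$
For $r\ge5$, the first term is the larger exactly when $r\ge2s+2$.

\begin{thm}\label{main}
Let $s\ge1$ and $r-s\ge7$. If $F$ has a nontrivial zero in $V\setminus\Z$, then $V$ has a basis $x_1,\dots,x_L$ of zeros of $F$, all outside $\Z$, with
\begin{equation}\label{bound}
H(x_i)=h(x_i)\ll H(F)^{e}\,\cH(V)^{1+2e/r}.
\end{equation}
The implied constant depends only on $K$, $N$ and $M$.
\end{thm}

The condition $r-s\ge7$ is automatic for $r\ge13$. Both exponents are smaller than those in \eqref{GR} as soon as $s\ge2$. Over a function field or a totally imaginary number field the exponent of $H(F)$ is $1+1/(r-2)$, whereas the one in \eqref{GR} always exceeds $r/4$. No smaller exponent is possible.

\begin{thm}\label{sharp}
Fix $K$, a rank $r\ge5$, and a value $s\ge1$ that occurs over $K$ in rank $r$. There are regular isotropic forms $F$ on $K^r$, with this value of $s$ and of arbitrarily large height, all of whose zeros with $X_r\ne0$ have height $\gg H(F)^{e}$. If $r\ge2s+2$, then \eqref{bound} also becomes false when the exponent of $\cH(V)$ is lowered.
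\end{thm}

In small rank we have a weaker bound, which still improves \eqref{GR} whenever $\omega\ge2$. It excludes only cases in which the zero set of $F$ is a union of at most two subspaces.

\begin{thm}\label{allranks}
Let $r\ge3$ and $\omega\ge1$. If $F$ has a nontrivial zero in $V\setminus\Z$, then the conclusion of Theorem~\ref{main} holds with the bound $H(F)^{(r+\omega-1)/(2\omega)}\cH(V)^2$.
\end{thm}

If $s=1$ and $r\ge5$, then $\omega=1$ by the Hasse--Minkowski theorem, and this bound is \eqref{bound}. So for $r\ge5$ the optimal exponent of $H(F)$ is determined except for the fourteen pairs $(r,s)$ with $s\ge2$ and $r-s\le6$, which we leave open. Some restriction in Theorem~\ref{main} is necessary, since \eqref{bound} fails for $(r,s)=(4,2)$; see Remark~\ref{fail}. Unlike \cite{CFH}, we do not compute the implied constants.

Section~\ref{prelim} introduces heights adapted to $F$. In Section~\ref{circle} we find zeros by the circle method, assuming that $F$ does not degenerate too much at any place. This follows the use of Poisson summation by Heath-Brown \cite{HB}, which Browning and Dietmann \cite{BD} applied to small zeros; for an adelic version see Getz \cite{Ge}. Section~\ref{tech} removes the assumption, and it is there that the two terms in $e$ arise. Theorems~\ref{main} and~\ref{allranks} are proved in Section~\ref{proofs}, and Theorem~\ref{sharp} in the appendix.

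\section{Preliminaries}\label{prelim}

\subsection{Notation}
For a place $v$, let $|\ |_v$ be the module of $K_v$. For finite $v$, let $O_v$ be the valuation ring, $\varpi_v$ a uniformizer and $p_v$ the size of the residue field. Let $\A$ be the ring of adeles. For an idele $\xi$ put $|\xi|=\prod_v|\xi_v|_v$. For $\beta\in\A$ put
$$h_v(\beta)=\max\{1,|\beta_v|_v\},\qquad h(\beta)=\prod_vh_v(\beta).$$
Fix a nontrivial character $\psi=\prod\psi_v$ of $\A/K$ and use self-dual measures. Fix a finite place $w$ with $p_w$ odd and $p_w>2M+6$. Let $S$ consist of $w$, the archimedean and dyadic places, and the places where $O_v$ is not self-dual.

Implied constants may depend on $K$, $N$, $M$ and a small $\eps>0$. The symbol $C_v$ denotes such a constant which equals $1$ for $v\notin S$; it may change from line to line. We use three standard facts.
\begin{enumerate}
\item[(A)] For an idele $\xi$, each translate of the box $\{\beta:|\beta_v|_v\le|\xi_v|_v\text{ for all }v\}$ contains $O(1+|\xi|)$ elements of $K$. It contains $\gg|\xi|$ of them if $|\xi|$ exceeds a constant, or if it is the box itself.
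\item[(B)] For $\sigma>1$ the integral $\int_{K_v}h_v^{-\sigma}$ is finite, and equals $1+O_\sigma(p_v^{1-\sigma})$ for $v\notin S$. Hence $\int_\A h^{-\sigma}<\infty$ for $\sigma>2$.
\item[(C)] For fixed $C$ we have $\prod C\ll\prod p_v^\eps$, the products being taken over any finite set of finite places.
\end{enumerate}

\subsection{Heights}
The standard norm on $K_v^n$ is $\max|x_i|_v$ for finite $v$, the Euclidean norm for real $v$, and the square of the Hermitian norm for complex $v$. The product of these norms is $\cH(x)$. We also put $H(x)=\prod_v\max_i|x_i|_v$ and $h(x)=H(1,x)$. The height of a form is that of its matrix of coefficients, and the height of a subspace is that of its Pl\"ucker vector. The heights of \cite{CFH} are a fixed positive power of these, which does not affect our statements.

An \emph{adelic space} is an $n$-dimensional $K$-space $E$ together with an idele $\kappa$ and a basis $\be_{1,v},\dots,\be_{n,v}$ of each $E\otimes K_v$. For almost all $v$ this basis must span the same lattice as a fixed basis of $E$. We let $\|x\|_v$ be $|\kappa_v|_v^{1/2}$ times the standard norm of the coordinates of $x$, and $\HH(x)=\prod_v\|x\|_v$.

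Subspaces, quotients, exterior powers and the dual $E^*$ inherit such norms. So every subspace $U$ has a height $\HH(U)$, with $\HH(\{0\})=1$. Its annihilator in $E^*$ has height $\HH(U)/\HH(E)=\HH(E/U)^{-1}$. Put
$$\pi_d=\max_{\substack{Y\subseteq E^*\\ \dim Y=d}}\frac1{\HH(Y)}=\max_{\substack{U\subseteq E\\ \dim U=n-d}}\frac{\HH(E)}{\HH(U)},\qquad T=\max_{1\le d\le n}\pi_d^{1/d}.$$
The maxima exist by Northcott's theorem.

The adelic form of Minkowski's second theorem (\cite{BV}, \cite{Th}) gives \emph{Siegel's lemma}: every adelic space has a basis $b_1,\dots,b_n$ with $\prod\HH(b_i)\ll\HH(E)$. In particular, some nonzero $\phi\in E^*$ has $\HH(\phi)\ll1/T$.

\begin{lem}\label{avoid}
Order this basis by increasing height. It can be rescaled so that nonzero combinations of $b_1,\dots,b_i$ with coefficients in a fixed finite set have height $\ll\HH(b_i)$. If $P\ne0$ is a polynomial of bounded degree on $E$, then $P(x)\ne0$ for some $x\neq0$ with $\HH(x)\ll\pi_1$.
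\end{lem}

\begin{proof}
We may assume $\kappa=1$. By (A) we can arrange that $\|b_i\|_v\le1$ for $v\ne w$ and $\|b_i\|_w\ll\HH(b_i)$. This gives the first claim. For the second, take coefficients in a fixed set of more than $\deg P$ nonzero elements, and note that $\HH(b_n)\ll\HH(E)/\HH(b_1\wedge\dots\wedge b_{n-1})\le\pi_1$.
\end{proof}

\begin{lem}\label{count}
Let $R_v>0$ be almost all equal to $1$, with product $R$. The number of nonzero $x\in E$ with $\|x\|_v\le R_v$ for all $v$ is $\ll\max_{U\ne0}R^{\dim U}/\HH(U)$.
\end{lem}

\begin{proof}
Let $U$ be the span of these points, and choose a basis $y_i$ of $U$ among them. Let $\Omega$ be a fixed relatively compact fundamental domain for $\A/K$. As $x$ runs over our points, the sets $x+\sum\Omega y_i$ are disjoint and have Tamagawa measure $1$ in $U\otimes\A$. They lie in a product of balls of measure $\ll R^{\dim U}/\HH(U)$.
\end{proof}

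\subsection{Quadratic forms}\label{qf}
We write $F(x,y)$ for the symmetric bilinear form with $F(x,x)=F(x)$. If $z$ is a nonsingular zero, then
$$\tau_z(y)=F(y)z-2F(z,y)y$$
is a zero for every $y$. Suppose that $F$ has rank at least $3$ and does not divide the homogeneous polynomial $G$. Then $G\circ\tau_z$ is a nonzero polynomial. Indeed, $F$ is absolutely irreducible, so over an algebraic closure it has a zero $y$ with $F(z,y)G(y)\ne0$. This holds over any field of characteristic not $2$.

Let $(E,F)$ be a regular quadratic space of dimension $n$ over $K$. A \emph{frame} is a structure of adelic space on $E$ whose bases are $F$-orthogonal and satisfy
$$F(\be_{i,v})=\kappa_v\delta_{i,v},\qquad1\ge|\delta_{1,v}|_v\ge\dots\ge|\delta_{n,v}|_v.$$
We put
$$Q_v=\sum_i\delta_{i,v}X_i^2,\qquad a_{i,v}=|\delta_{i,v}|_v^{-1},\qquad\Delta_v=(a_{1,v}\cdots a_{n,v})^{1/2},$$
and $a_i=\prod_va_{i,v}$, $\Delta=\prod_v\Delta_v$. Clearly $|F(x,y)|_v\le\|x\|_v\|y\|_v$. The product formula, applied to a Gram determinant, gives
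\begin{equation}\label{det}
1\le\Delta=\HH(E)=\pi_n\le T^n.
\end{equation}

\section{The circle method over global fields}\label{circle}

In this section and the next, $(E,F)$ is regular of dimension $n\ge9$, with $s\ge1$ and $n-s\ge7$. We fix a homogeneous polynomial $P$ on $E$, of degree at most $M+1$, which is not divisible by $F$. Put
$$\theta=\frac{2e(n,s)}n=\max\Big\{\frac1s,\ \frac{2(n-1)}{n(n-2)}\Big\}.$$
Then
\begin{equation}\label{theta}
\theta\ge\frac1{n-7},\qquad\theta>\frac2{n-1},\qquad\theta>\frac3{2(n-4)},\qquad\theta>\frac5{3(n-3)}.
\end{equation}
For $n\le12$ the last two inequalities follow from the first. For $n\ge13$ they follow from $n^2-14n+16>0$.

Call a frame \emph{admissible} if
\begin{itemize}
\item $a_{5,v}\le p_v$ at dyadic places, and $a_{3,v}=1$ at all other places;
\item at each real place, both $1$ and $-1$ occur among the $\delta_{i,v}$.
\end{itemize}

\begin{prop}\label{cm}
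For an admissible frame, $F$ has a zero $x\ne0$ with $P(x)\ne0$ and
$$\HH(x)\ll R_0:=T(a_4a_5a_6)^{1/4}a_9^\eps+\Delta^\theta\max_{d\ge3}\pi_d^{1/d}.$$
\end{prop}

Let $z\in E$ be a nonzero vector of least height, and put $\mu=\HH(z)$. For an idele $\rho$ put $\eta=\kappa\rho^2$, $R_v=|\eta_v|_v^{1/2}$ and $R=\prod R_v$. We shall choose $\rho$ so that $R/R_0$ is large but bounded. On $E\otimes K_v$ we use the coordinates given by $x=\rho_v\sum X_i\be_{i,v}$, in which $F=\eta_vQ_v$.

We define a weight $f=\prod f_v$. For finite $v\ne w$, let $f_v$ be the characteristic function of $O_v^n$. For archimedean $v$, let $f_v=\prod_i\varphi_v(X_i)$, where $\varphi_v\ge0$ is a fixed smooth function of compact support equal to $1$ on $|X|_v\le2$.

At $w$, let $P_1$ be the remainder of $P$ on division by $Q_w$, as polynomials in $X_1$, and let $P_2=F(z,\cdot)$. Both are nonzero, and we scale them to be primitive over $O_w$. The reduction $\bar Q_w$ has rank at least $3$, so it is irreducible and has a nonsingular zero. It does not divide $X_1\bar P_1\bar P_2$, since each factor has degree at most $1$ in $X_1$. As $p_w>2(M+3)$, Section~\ref{qf} provides a zero of $\bar Q_w$ over the residue field with $X_1\bar P_1\bar P_2\ne0$. Let $f_w$ be the characteristic function of this residue class.

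Every $x\in E$ with $f(x)\ne0$ now satisfies
\begin{equation}\label{supp}
\|x\|_v\le C_vR_v\ \text{ for all }v,\qquad F(z,x)\ne0,\qquad(F(x),P(x))\ne(0,0).
\end{equation}
Define
$$\Theta(\beta)=\frac\Delta{R^n}\sum_{x\in E}f(x)\,\psi\big(\beta F(x)/\eta\big),\qquad I(\beta)=\int_{\A^n}f(X)\,\psi\big(\beta Q(X)\big)\,dX.$$
By orthogonality and \eqref{supp}, it suffices to show that $\int_{\A/\eta K}\Theta\ne0$. For $\beta\in\A$ and $0\le d\le n$, write $h=h(\beta)$ and
$$g_i=\prod_vg_{i,v},\quad g_{i,v}=\min\{h_v,a_{i,v}\},\qquad W_d=h^{d-n/2}(g_{d+1}\cdots g_n)^{1/2}.$$

\begin{lem}\label{poisson}
For all $\beta$ we have $I\ll W_0$ and $\Theta-I\ll\sum_{d=1}^n\pi_dR^{-d}W_d$.
\end{lem}

\begin{proof}
By \eqref{det}, the Tamagawa measure on $E\otimes\A$ is $R^n\Delta^{-1}dX$. Poisson summation expresses $\Theta$ as a sum over $\phi\in E^*$, in which the term $\phi=0$ is $I$. Each term is the product over $v$ and $i$ of the integrals
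$$\int_{K_v}f_{i,v}(X)\,\psi_v(\beta_v\delta_{i,v}X^2+y_{i,v}X)\,dX,\qquad y_{i,v}=\rho_v\phi(\be_{i,v}),$$
where the $f_{i,v}$ are the one-variable factors of $f_v$.

Put $u_{i,v}=\max\{1,|\beta_v\delta_{i,v}|_v\}=h_v/g_{i,v}$. For finite $v$, the evaluation of Gauss sums shows that the integral has modulus at most $C_vu_{i,v}^{-1/2}$, and vanishes unless $|y_{i,v}|_v\le C_vu_{i,v}$. For archimedean $v$, stationary phase and integration by parts bound it by $O_k\big(u_{i,v}^{-1/2}(1+|y_{i,v}|_v/u_{i,v})^{-k}\big)$ for every $k$. Note that $\prod u_{i,v}^{-1/2}=W_0$.

Give $E^*$ the norms in which $\phi$ has coordinates of size $|y_{i,v}|_v/u_{i,v}$. Compared with the dual norm, the $i$th coordinate is multiplied by $R_vg_{i,v}/h_v$. So a subspace of dimension $d$ now has height at least $(R/h)^dg_1\cdots g_d/\pi_d$. Apply Lemma~\ref{count} with radii $C_v$ at the finite places and $2^j$ at the others, and sum over $j\geq0$. This gives
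$$\Theta-I\ll W_0\sum_{d=1}^n\frac{\pi_d(h/R)^d}{g_1\cdots g_d}\le\sum_{d=1}^n\pi_dR^{-d}W_d.\qedhere$$
\end{proof}

Since $\Theta$ is periodic, we may apply Lemma~\ref{poisson} at any point of $\beta+\eta K$. Part (iii) of the next lemma supplies a point at which the $g_i$ are negligible.

\begin{lem}\label{reps}
\textup{(i)} Distinct points $\beta,\beta'$ of a class modulo $\eta K$ satisfy $h(\beta)h(\beta')\gg R^2$.

\textup{(ii)} Every class contains a point with $h\ll R$.

\textup{(iii)} If $h(\beta)\ll R$, then the class of $\beta$ contains a point $\beta'$ with $h(\beta')\asymp R^2/h(\beta)$ and $g_n(\beta')\ll\Delta^\eps$.
\end{lem}

\begin{proof}
Part (i) follows from $|\beta-\beta'|=R^2$. For (ii), give $K^2$ the local coordinates $(\xi,\beta_v\xi-\eta_v\gamma)$. This space has height $R^2$, so it contains a nonzero vector $(\xi,\gamma)$ of height $\ll R$. As $R$ is large, $\xi\ne0$, and then $h(\beta-\eta\gamma/\xi)\ll R$.

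For (iii), write $h_v=h_v(\beta)$ and $t_v=R_v^2/h_v^2$, so that $\prod t_v\gg1$. For $v\ne w$, let $B_v\subset K_v$ be the ball of radius $t_v$ centred at $\eta_v/\beta_v$ if $h_v>1$, and at $0$ otherwise. On $B_v$ we have
$$m_v(\xi):=\max\{|\xi|_v,|\beta_v\xi-\eta_v|_v\}\le C_vR_v^2/h_v.$$
Fix an integer $k>2/\eps$. Choose a radius $t$ such that $t\prod_{v\ne w}t_v$ is bounded, but large enough for (A) to supply $k$ points. Then $t\le Ct_w$ for a constant $C\ge1$. Let $B_w$ have radius $t$. Centre it at $\eta_w/\beta_w$ if $h_w>C$, and otherwise at a point with absolute value in $(CR_w^2,Cp_wR_w^2]$. In both cases $|\xi|_w\asymp m_w(\xi)\asymp R_w^2/h_w$ on $B_w$.

Take distinct $\xi_1,\dots,\xi_k\in K\cap\prod B_v$ and put $\beta_i=\beta-\eta/\xi_i$. Since $h_v(\beta_i)=m_v(\xi_i)/|\xi_i|_v$, we have $h_w(\beta_i)\ll1$ and $h(\beta_i)\ll R^2/h$. The reverse of the last inequality follows from (i). The identity
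$$\eta(\xi_i-\xi_j)=\xi_j(\beta\xi_i-\eta)-\xi_i(\beta\xi_j-\eta)$$
shows that $\min\{h_v(\beta_i),h_v(\beta_j)\}\le C_vt_v/|\xi_i-\xi_j|_v$ for $i\neq j$ and $v\ne w$. By the product formula and the bound $|\xi_i-\xi_j|_w\le t$, the product of these minima over all $v$ is $O(1)$. Therefore
$$\prod_{i=1}^kg_n(\beta_i)\le a_n\prod_{i<j}\prod_v\min\{h_v(\beta_i),h_v(\beta_j)\}\ll\Delta^2,$$
and one of the $\beta_i$ is as required.
\end{proof}

\begin{lem}\label{minor}
If $h=h(\beta)$ is sufficiently large and $h\ll R$, then $\Theta(\beta)\ll\Delta^{1+\eps}h^{-n/2+\eps}$.
\end{lem}

\begin{proof}
Suppose first that $h/(R\mu)\le h^\eps$. By Siegel's lemma every subspace $U$ has $\HH(U)\gg\mu^{\dim U}$, so $\pi_d\ll\Delta\mu^{d-n}$ for $0\le d\le n$. Lemma~\ref{poisson}, applied at the point $\beta'$ of Lemma~\ref{reps}(iii), gives
$$\Theta(\beta)\ll\Delta^{1+n\eps}h^{-n/2}\sum_{d=0}^n\Big(\frac h{R\mu}\Big)^{n-d}\ll\Delta^{1+n\eps}h^{-n/2+n\eps}.$$
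This suffices, as $\eps$ is arbitrary.

Now suppose that $h/(R\mu)>h^\eps$. Then $\mu<1$, so $F(z)=0$ by the product formula. We sum along lines $y+Kz$ with $f(y)\ne0$. By \eqref{supp}, $b=2F(z,y)$ is nonzero. Choose an idele $\ell$ with $|\ell_v|_v=R_v/\|z\|_v$, and put $\lambda=b\ell/\eta$ and $\Phi(t)=f(y+\ell tz)$. By Poisson summation, the line contributes at most
$$|\ell|\sum_{\gamma\in K}\big|\widehat\Phi\big(\lambda(\beta-\eta\gamma)\big)\big|$$
in absolute value to the sum defining $\Theta$.

The finite components of $\Phi$ are the characteristic functions of $O_v$, or of $\varpi_wO_w$ at $w$. The archimedean ones have uniformly bounded supports and derivatives. Thus $\widehat\Phi(\alpha)\ll_kh(\alpha)^{-k}$ for every $k$, and $\widehat\Phi(\alpha)=0$ unless $|\alpha_v|_v\le C_v$ at all finite places.

We have $|\lambda_v|_v\le C_v$ and $|\lambda|=1/(R\mu)$. Also $h(\beta-\eta\gamma)\gg h$ for all $\gamma$, by Lemma~\ref{reps}(i). Hence
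$$h\big(\lambda(\beta-\eta\gamma)\big)\gg|\lambda|\,h(\beta-\eta\gamma)\gg h^\eps.$$
The arguments of $\widehat\Phi$ form a coset of $\ell K$, and $|\ell|=R/\mu>1$. Counting them in dyadic ranges by (A), we find that the line contributes $O(|\ell|h^{-n})$.

By (A), each of these lines contains $\gg|\ell|$ points with $\|x\|_v\le C_vR_v$ for all $v$. Since $R\ge T$, Lemma~\ref{count} shows that $E$ contains $O(R^n/\Delta)$ such points. So $\Theta(\beta)\ll h^{-n}$.
\end{proof}

\begin{lem}\label{integrals}
We have
$$\int_\A W_1\ll a_4^{1/2}a_9^\eps,\qquad\int_\A W_2\ll(a_4a_5a_6)^{1/2}a_9^\eps,$$
and $\int_\A W_3\ll\Delta^{5/(n-3)+\eps}$ if $n\ge11$. For $B\ge1$ and $d\ge3$ we have $\int_{h\le B}W_d\ll B^{c_d+\eps}\Delta^\eps$, where $c_3=5/2$ and $c_d=3d/4$ for $d\ge4$.
\end{lem}

\begin{proof}
The local factor of $W_d$ is at most $h_v^d\prod_i(a_{i,v}/h_v)^{\nu_i}$ for any $\nu_i\in[0,\frac12]$. Recall that $a_{3,v}\le C_v$.

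For $d\le2$, the local factor is therefore at most $C_vh_v^{-1-\eps}(a_{4,v}\cdots a_{2d+2,v})^{1/2}a_{9,v}^\eps$. It is at most $h_v^{-5/2}$ if $a_{9,v}=1$.

For $d=3$ and $n\ge11$, take $\nu_i=\frac12$ for $i\le3$ and $\nu_i=(\frac52+\eps)/(n-3)$ for $i>3$. The local factor is at most $C_vh_v^{-1-\eps}\Delta_v^{(5+2\eps)/(n-3)}$. It is at most $h_v^{-5/2}$ if $\Delta_v=1$. The first three bounds now follow from (B) and (C).

Finally, $W_d\le g_nh^{d/2-1}$ for $d\le n-2$, and $W_d\le g_nh^{d-n/2}$ for $d\ge n-1$. So $W_d\le g_nh^{c_d-2}$ for $d\ge3$. It remains to note that $\int_\A g_nh^{-2-\eps}\ll\Delta^\eps$, by (B) and (C).
\end{proof}

\begin{lem}\label{singular}
We have $\mathfrak S:=\int_\A I(\beta)\,d\beta\gg a_9^{-\eps}$.
\end{lem}

\begin{proof}
The integral converges absolutely, since $I\ll W_0\le\Delta h^{-n/2}$. By Fourier inversion it equals $\prod\sigma_v$, where $\sigma_v$ is the density at $0$ of the image of the measure $f_v\,dX$ under $Q_v$.

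Let $v\notin S$, and let $k\ge3$ be the rank of $\bar Q_v$. A regular form in $k$ variables over the residue field has at least $p_v^{k-1}-p_v^{k/2}$ nontrivial zeros. So $\sigma_v\ge1-p_v^{1-k/2}$ by Hensel's lemma. We have $k\ge9$ unless $a_{9,v}>1$, so (C) gives $\prod_{v\notin S}\sigma_v\gg a_9^{-\eps}$.

For $v\in S$, the form $Q_v$ has a zero at which its gradient is $\gg1$, and $f_v=1$ on a ball of fixed radius about this zero. At archimedean places, use two variables whose coefficients have absolute value $1$, and opposite signs if $v$ is real. At dyadic places, use a primitive zero in the first five variables. At the remaining places, lift a nonsingular zero of $\bar Q_v$, taking the chosen one at $w$. The implicit function theorem now gives $\sigma_v\gg1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cm}]
Fix $\eps'>0$ small in terms of $n$. We may assume that $\eps$ is small in terms of $\eps'$. Put $B=C\Delta^{2/(n-4)+\eps'}$ and choose $R\asymp C'R_0$. Here $C$ is a large constant, and $C'$ is large in terms of $C$. By Lemma~\ref{singular}, $\mathfrak S\gg a_9^{-\eps/2}\ge\Delta^{-\eps}$.

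We have $R_0\ge\Delta^{\theta+1/n}$, and $\theta+1/n>2/(n-4)$ by \eqref{theta}. So $B/R$ is small, and the set $\{h\le B\}$ injects into $\A/\eta K$ by Lemma~\ref{reps}(i). Every other class has a representative with $B<h\ll R$. Lemmas~\ref{poisson} and~\ref{minor} give
$$\int_{\A/\eta K}\Theta-\mathfrak S\ll\Delta^{1+\eps}\int_{h>B}h^{-n/2+\eps}+\int_{h>B}W_0+\sum_{d=1}^n\frac{\pi_d}{R^d}\int_{h\le B}W_d.$$

By (B), the first term is $\ll\Delta^{1+\eps}B^{2-n/2+2\eps}\ll C^{-1}\Delta^{-\eps}$. The second satisfies the same final bound by Lemma~\ref{integrals}, since $W_0\ll W_1/h$ and $a_4^{1/2}\le\Delta^{1/(n-3)}$.

The terms $d=1,2$ of the sum are $\ll a_9^{-\eps/2}/C'$, by Lemma~\ref{integrals} with $\eps/2$ in place of $\eps$. For $d\ge3$, Lemma~\ref{integrals} and \eqref{theta} give $\int_{h\le B}W_d\ll_C\Delta^{d\theta-\eps}$. Here we use $\theta>3/(2(n-4))$ if $d\ge4$. If $d=3$, we use $3\theta>5/(n-3)$ for $n\ge11$, and $3\theta\ge3/(n-7)>5/(n-4)$ for $n=9,10$. So these terms are $\ll_C\Delta^{-\eps}/C'$.

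For suitable $C$ and $C'$ the total error is less than $\mathfrak S$, and the proposition follows.
\end{proof}

\section{Technical lemmas}\label{tech}

We pass from an arbitrary frame to an admissible one in two steps. Primes indicate quantities attached to a new frame. Call a frame \emph{reduced} if $a_{8,v}\le p_v$ at all finite places and the conditions for admissibility hold at the archimedean places.

\begin{lem}\label{reduce}
For every frame there are a reduced frame and a number $Z\ge1$ such that $\HH(x)\le Z\HH'(x)$ for all $x$, $T'\le T$, and $\Delta'\le Z^{-s}\Delta$.
\end{lem}

\begin{proof}
Fix $v$. Choose $t\in K_v$ of largest absolute value subject to $|t|_v^2\le a_{n-s+1,v}$. Choose $y_i\in K_v$ of least absolute value subject to $|y_i|_v\ge\max\{1,|t|_va_{i,v}^{-1/2}\}$. Then $1\le|y_i|_v\le|t|_v$, and $|y_i|_v=1$ for the last $s$ indices.

Replace $\kappa_v$ by $\kappa_v/t^2$ and $\be_{i,v}$ by $\be_{i,v}/y_i$. In the norm, the $i$th coordinate is multiplied by $|y_i/t|_v\in[|t|_v^{-1},1]$. This gives the three inequalities, with $Z$ the product of the numbers $|t|_v$.

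Up to order, the new invariants are $a_{i,v}|y_i/t|_v^2\ge1$. For $i\le n-s+1$ they are at most $p_v$ if $v$ is finite, and equal to $1$ otherwise. We have $n-s+1\ge8$. At a real place each sign occurs at least $s$ times among the $\delta_{i,v}$, so both signs occur among these $n-s+1$ indices.
\end{proof}

The second step resembles Watson's transformations \cite{Wa}. Start with a reduced frame. Let $\Sigma$ be the set of finite non-dyadic places with $a_{3,v}>1$, and let $D=\prod_{v\in\Sigma}p_v$.

For $v\in\Sigma$, put $\Lambda_v=\bigoplus O_v\be_{i,v}$. The form $\bar Q_v$ on $\Lambda_v/\varpi_v\Lambda_v$ has rank $k\le2$. Its zero set is either a subspace of codimension $k$ or a union of two distinct hyperplanes. In the first case let $\Lambda_v'=\Lambda_v''$ be the preimage of that subspace. In the second case let $\Lambda_v'$ and $\Lambda_v''$ be the preimages of the two hyperplanes. The form $F/(\varpi_v\kappa_v)$ is integral on these lattices.

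For each $v\in\Sigma$, replace $\kappa_v$ by $\varpi_v\kappa_v$ and take an orthogonal basis of $\Lambda_v'$. This defines a new frame, and the lattices $\Lambda_v''$ define another. The two frames have the same invariants. At $v\in\Sigma$ these are the numbers $a_{i,v}/p_v$ with $i>k$, together with $k$ numbers from $\{1,p_v\}$. Hence
\begin{equation}\label{newa}
a'_{6,v}=1,\qquad a'_{i,v}\le a_{i+2,v}/p_v\quad(i\le n-2),\qquad a'_{n,v}\le a_{n,v}.
\end{equation}
In particular, both frames are admissible. Since $\varpi_v\Lambda_v\subseteq\Lambda_v'\subseteq\Lambda_v$ and $[\Lambda_v:\Lambda_v']\le p_v^2$, we have
\begin{equation}\label{compare}
\HH(x)\le D^{1/2}\HH'(x),\quad T'\le D^{1/2}T,\quad\pi_d'\le D^{2-d/2}T^d,\quad\Delta'\le D^{2-n/2}\Delta,
\end{equation}
and likewise for the second frame.

To reach the optimal exponent we need a better bound for one of $T'$ and $T''$. Put $T_0=D^{-1/2}\min\{T',T''\}\le T$. Let $\Sigma_0$ be the set of $v\in\Sigma$ with $a_{2,v}=1$ and $a_{n,v}=p_v$, and let $D_0=\prod_{v\in\Sigma_0}p_v$. Let $A=\prod A_v$, where $A_v=\max\{1,a_{n,v}/p_v^2\}$ for $v\in\Sigma$ and $A_v=a_{n,v}$ otherwise.

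\begin{lem}\label{dichotomy}
Either $T_0\ll A^{1/2}$ or $T_0\ll D_0^{-1/2}T$.
\end{lem}

\begin{proof}
Choose nonzero $\phi',\phi''\in E^*$ with $\HH'(\phi')\ll1/T'$ and $\HH''(\phi'')\ll1/T''$. The dual form $F^*$ is defined over $K$, and at each place
$$F^*(\phi,\chi)=\sum_i\frac{\phi(\be_{i,v})\chi(\be_{i,v})}{\kappa_v\delta_{i,v}}.$$
For $v\in\Sigma$, both new lattices contain every $\varpi_v\be_{i,v}$, and they contain $\be_{i,v}$ if $a_{i,v}>1$. So $|F^*(\phi,\chi)|_v$ is at most $\max\{p_v,a_{n,v}/p_v\}=p_vA_v$ times the product of the norms of $\phi$ and $\chi$, each taken in either new frame. For $v\notin\Sigma$ the same holds with the factor $A_v$. If one of $F^*(\phi',\phi')$, $F^*(\phi',\phi'')$, $F^*(\phi'',\phi'')$ is nonzero, the product formula gives $\min\{T',T''\}^2\ll DA$. This is the first alternative.

Suppose that all three vanish. Fix $v\in\Sigma$, and scale $\phi'$ and $\phi''$ to be primitive on $\Lambda_v$. Then $\|\phi'\|_v'\ge p_v^{-1/2}\|\phi'\|_v$. Moreover $\|\phi'\|_v'=p_v^{1/2}\|\phi'\|_v$, unless the reduction of $\phi'$ vanishes on $\Lambda_v'$. The same holds for $\phi''$ and $\Lambda_v''$.

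If $v\in\Sigma_0$, these two exceptions cannot both occur. If they did, the terms with $i\ge3$ in $\kappa_vF^*$ would vanish modulo $\varpi_v$. The two reductions would then span a nonzero totally isotropic subspace in the dual of the plane $\bar\delta_{1,v}X_1^2+\bar\delta_{2,v}X_2^2$. So this plane would be hyperbolic and the reductions proportional. But in the hyperbolic case their kernels are distinct hyperplanes.

It follows that $\HH'(\phi')\HH''(\phi'')\ge(D_0/D)\HH(\phi')\HH(\phi'')\ge D_0/(DT^2)$. This is the second alternative.
\end{proof}

\begin{prop}\label{general}
For every frame, $F$ has a zero $x\neq0$ with $P(x)\ne0$ and $\HH(x)\ll T\Delta^\theta$.
\end{prop}

\begin{proof}
Since $s\theta\ge1$, Lemma~\ref{reduce} allows us to assume that the frame is reduced. Say $T'\le T''$, and apply Proposition~\ref{cm} to the first new frame. By \eqref{newa} and \eqref{compare}, we obtain a suitable zero with
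$$\HH(x)\ll T_0\prod_v\Gamma_v+T\Delta^\theta D^{2/3-\theta(n-4)/2}.$$
Here $\Gamma_v=p_v(a_{9,v}')^\eps$ for $v\in\Sigma$, while for $v\notin\Sigma$
\begin{equation}\label{gamma}
\Gamma_v=(a_{4,v}a_{5,v}a_{6,v})^{1/4}a_{9,v}^\eps\le(\Delta_v^2/a_{n,v})^{3/(4(n-4))}a_{9,v}^\eps.
\end{equation}
The exponent of $D$ is negative by \eqref{theta}, so only the first term needs attention.

For small $\eps$, \eqref{theta} gives $\Gamma_v\le\Delta_v^\theta$ when $v\notin\Sigma$. It does so also when $v\in\Sigma\setminus\Sigma_0$, because then $\Delta_v^2\ge p_v^{n-1}$ and $a'_{9,v}\le\Delta_v^2$. For $v\in\Sigma_0$ we have $\Delta_v^2=p_v^{n-2}$, and so $\Gamma_v\le p_v^{1+\eps}\le p_v^{1/2}\Delta_v^\theta$. If $n\le11$, then $\theta>2/(n-2)$ and the factor $p_v^{1/2}$ can be omitted. We are therefore done if $n\le11$ or if $T_0\ll D_0^{-1/2}T$.

By Lemma~\ref{dichotomy}, we may now assume that $n\ge12$ and $T_0\ll\min\{T,A^{1/2}\}$. We claim that $\Gamma_v\le(\Delta_v^2/A_v)^{1/(n-2)}$ for all $v$. For $v\notin\Sigma$ this follows from \eqref{gamma}, since $3(n-2)<4(n-4)$ and $a_{9,v}\le\Delta_v^2/a_{n,v}$. For $v\in\Sigma$ we have $a_{n,v}/A_v\ge p_v$, so by \eqref{newa}
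$$\Delta_v^2/A_v\ge p_v^{n-3}a_{n-1,v}\ge p_v^{n-2}a_{9,v}'.$$
This proves the claim. With $\nu=2/(n-2)$, we conclude from \eqref{det} that
$$T_0\prod_v\Gamma_v\ll T^{1-\nu}A^{\nu/2}\Big(\frac{\Delta^2}A\Big)^{\nu/2}=T\Big(\frac\Delta T\Big)^\nu\le T\Delta^{\nu(n-1)/n}\le T\Delta^\theta.\qedhere$$
\end{proof}

\section{Proof of main results}\label{proofs}

\begin{lem}\label{regular}
Let $r\ge3$, and let $P$ be a homogeneous polynomial on $V$ of degree at most $M+1$, not divisible by $F|_V$. Then $V$ has a regular subspace $E$ of dimension $r$ on which $F$ does not divide $P$, and $E$ has a frame with
$$\HH(x)\asymp H(F)^{1/2}\cH(x),\qquad T\ll H(F)^{1/2}\cH(V),\qquad\Delta\ll H(F)^{r/2}\cH(V).$$
\end{lem}

\begin{proof}
Take a basis $b_1,\dots,b_L$ of $V$ as in Lemma~\ref{avoid}, for the height $\cH$. For a matrix $c=(c_{ij})$, let $E_c$ be spanned by the vectors $b_i+\sum_{j\le L-r}c_{ij}b_j$ with $i>L-r$. Over $\overline K$ these subspaces form a dense open subset of the Grassmannian.

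The regular subspaces on which $F$ does not divide $P$ also form an open subset. It is nonempty, since it contains any complement of the radical through a nonsingular zero of $F$ with $P\ne0$. So there is a nonzero polynomial in $c$, of bounded degree, whose nonvanishing puts $E_c$ in this subset. Namely, take the Gram determinant times a suitable maximal minor of the matrix formed by the coefficients of $P|_{E_c}$ and of the products of $F|_{E_c}$ with the monomials of degree $\deg P-2$.

We may thus choose $E=E_c$ with all $c_{ij}$ in a fixed finite set. Then $\cH(E)\ll\prod_{i>L-r}\cH(b_i)\ll\cH(V)$.

At archimedean places choose an $F$-orthogonal basis of $E\otimes K_v$ which is orthonormal for the standard norm, using the spectral theorem or Takagi's factorization. At finite non-dyadic places choose an orthogonal basis of the lattice $(E\otimes K_v)\cap O_v^N$. At dyadic places a Jordan splitting gives an orthogonal basis of a sublattice of bounded index. Let $\kappa_v$ be an entry of largest absolute value in the matrix of $F$, multiplied by $N$ if $v$ is archimedean.

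This is a frame, and $\HH(U)\asymp H(F)^{\dim U/2}\cH(U)$ for all $U\subseteq E$. The bounds follow, since $\cH(U)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $r=8$, then $s=1$ and the result is a case of Theorem~\ref{allranks}, proved below. So let $r\ge9$.

From each $\mathcal S_i$ choose a polynomial which does not vanish at the given zero, and let $P_0$ be their product. Then $P_0$ vanishes on $\Z$, has degree at most $M$, and is not divisible by $F$ on $V$. Suppose that $x_1,\dots,x_{i-1}$ have been found, with $i\le L$. Let $P$ be the product of $P_0$ and a nonzero linear form on $V$ vanishing at these points. As $F|_V$ is irreducible, it does not divide $P$.

The space $E$ of Lemma~\ref{regular} is isometric to $V$ modulo its radical, so it has the same $s$ and $\omega$. Proposition~\ref{general} gives a zero $x_i$ with $P(x_i)\ne0$ and
$$H(x_i)\ll H(F)^{-1/2}T\Delta^\theta\ll H(F)^{r\theta/2}\cH(V)^{1+\theta}.$$
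It lies outside $\Z$ and outside the span of the earlier zeros. Scaling one of its coordinates to $1$ makes $h(x_i)=H(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allranks}]
Choose $P$, $E$ and the frame as in the previous proof. Let $\zeta$ be the least value of $\HH$ at a zero in $E$ with $P\ne0$. By Lemma~\ref{regular}, it suffices to show that $\zeta^\omega\ll T^{2\omega-1}\Delta$. We use neighbouring isotropic subspaces, as do Schlickewei and Schmidt \cite{SS} and Vaaler \cite{Va}.

Let $H_j$ be the least height of a totally isotropic subspace of dimension $j$, with $H_0=1$. For $1\le j\le\omega$ let $U$ attain $H_j$, and let $y\in E\setminus U$ have image $\bar y$ in $E/U$. On $U+Ky$ the form factors as
$$F(u+ty)=t\,l,\qquad l=2F(u,y)+tF(y).$$
Suppose that $l\ne0$. Then $U'=\ker l$ is totally isotropic of dimension $j$. By Gauss's lemma and its archimedean analogue, the linear forms $t$ and $l$ satisfy $\HH(t)\HH(l)\ll1$. By duality, $\HH(U)\HH(U')\ll\HH(U+Ky)^2$. That is,
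\begin{equation}\label{neighbour}
\HH(U')\ll H_j\,\HH(\bar y)^2.
\end{equation}

Take $0\ne z\in U$. By Section~\ref{qf} there is a zero $y_0\in E$ with $F(z,y_0)P(y_0)\ne0$. The polynomial $F(z,y)P(\tau_z(y))$ is nonzero on a complement of $U$ containing $y_0$, which we identify with $E/U$. By Lemma~\ref{avoid} it is nonzero at some $y$ with $\HH(\bar y)\ll\pi_1(E/U)$. For this $y$ we have $l\ne0$ and $\tau_z(y)\in U'$, so $P|_{U'}\ne0$. Applying Lemma~\ref{avoid} to $U'$ gives
\begin{equation}\label{step}
\zeta\ll\HH(U')/H_{j-1}\ll\pi_1(E/U)^2H_j/H_{j-1}.
\end{equation}

Always $\pi_1(E/U)\le T$, so $\zeta\ll T^2H_j/H_{j-1}$. For $j=\omega$ we can do better. Here $l\ne0$ for every $y\notin U$ by maximality, and \eqref{neighbour} shows that $\HH(\bar y)\gg1$. By Siegel's lemma all subspaces of $E/U$ then have height $\gg1$, so $\pi_1(E/U)\ll\Delta/H_\omega$. Now \eqref{step} gives $\zeta\ll T\Delta/H_{\omega-1}$. Multiplying this by the bounds for $j<\omega$ completes the proof.
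\end{proof}

\appendix
\section{Forms whose small zeros lie in a hyperplane}

Our first construction descends from those of Kneser (see the addendum to \cite{Ca}), Schmidt \cite{Sm} and Masser \cite{Ma}. The following lemma is akin to the construction of dual minimal bases in \cite{DDMV}.

\begin{lem}\label{chain}
Let $\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_l$ be nonnegative integers with the same sum. There is a basis $\phi_1,\dots,\phi_k,\chi_1,\dots,\chi_l$ of the linear forms in $k+l$ variables over $\mathbb Z[u]$ such that $\deg_u\phi_i\le\alpha_i$, $\deg_u\chi_j\le\max_i\alpha_i$, and
$$|\chi_j(x)|\ll|u|^{-\beta_j}|x|+\max_i|\phi_i(x)|$$
for all real $x$ and all real $u$ with $|u|\ge1$. Empty maxima are read as $0$.
\end{lem}

\begin{proof}
We use induction on $k+l$. If $kl=0$, take the coordinates. Otherwise let $\alpha_1$ and $\beta_1$ be the largest members of their lists, and let $Y$ be a new variable.

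If $\alpha_1\ge\beta_1$, delete $\beta_1$ and replace $\alpha_1$ by $\alpha_1-\beta_1$. Let $\phi_1'$ be the corresponding form for these lists, and put $\phi_1=Y-u^{\beta_1}\phi_1'$ and $\chi_1=\phi_1'$. Then $|\phi_1'|\le|u|^{-\beta_1}|Y|+|\phi_1|$, which gives all the required inequalities.

If $\alpha_1<\beta_1$, delete $\alpha_1$ and replace $\beta_1$ by $\beta_1-\alpha_1$. Let $\chi_1'$ be the corresponding form, and put $\phi_1=\chi_1'-u^{\alpha_1}Y$ and $\chi_1=Y$. Then $|\chi_1|\le|u|^{-\alpha_1}|\chi_1'|+|\phi_1|$, as required. In both cases the other forms are kept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
A regular isotropic space has zeros off any hyperplane. By Northcott's theorem, if the least height of a zero in $K^r$ with $X_r\neq0$ tends to infinity in a family of forms, then so does $H(F)$.

\emph{The case $r\ge2s+2$.} Here $K$ has a real place, whose absolute value we write $|\ |$. By (A) there are $u\in K$ with $|u|$ arbitrarily large and $|u|_v\le1$ at all other places. Let $(a,b)$ be $(1,0)$ or $(s,1)$. Apply Lemma~\ref{chain} in the variables $X_1,\dots,X_{r-1}$, with $k=r-s-1$, $l=s$ and
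$$\alpha_i=as,\qquad\beta_j=a(r-s)+b\quad(j<s),\qquad\beta_s=a(r-2s)-b(s-1).$$
For a large fixed integer $c$, put
$$F=c^2\sum_i\phi_i^2-\sum_{j<s}\chi_j^2+u^{2as}X_{r+1}^2-X_r\chi_s,\qquad V=\{X_{r+1}=u^{bs}X_r\}\subset K^{r+1}.$$
Then $(V,F)$ is regular and isotropic, with signature $(r-s,s)$ at every real place. Also $H(F)\ll|u|^{2as}$ and $\cH(V)\asymp|u|^{bs}$.

Let $x\in V$ be a zero with $X_r=1$. Since $c$ is large, Lemma~\ref{chain} gives
$$|u|^{2(a+b)s}\ll1+|u|^{-2a(r-s)-2b}|x|^2+|u|^{-\beta_s}|x|.$$
For large $|u|$ it follows that
$$H(x)\gg|x|\gg|u|^{ar+b(s+1)}\gg H(F)^{r/(2s)}\cH(V)^{1+1/s}.$$
For $(a,b)=(1,0)$, substituting $X_{r+1}=X_r$ gives the required forms on $K^r$. The choice $(a,b)=(s,1)$ proves the assertion about $\cH(V)$.

\emph{The case $s=\lfloor r/2\rfloor$.} By weak approximation, fix a separable extension $K'/K$ of degree $r-1$ with at most one real place above each real place of $K$. Identify $K'$ with $K^{r-1}$. Fix a totally positive $c_0\in K$ which is not a square in $K'$. By Chebotarev's theorem there are infinitely many places $v'$ of $K'$, lying over places $v$ of $K$, such that $K'_{v'}=K_v$ and $c_0$ is a nonsquare unit at $v$. Take one with $p_v$ large, so that $O_v^{r-1}$ is the ring of integers of $K'\otimes K_v$.

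Enlarge this lattice by allowing a simple pole at $v'$. The resulting adelic space has height $1/p_v$, so it contains some $\xi\ne0$ with $\HH(\xi)\ll p_v^{-1/(r-1)}$. Scale $\xi$ to be primitive in the enlarged lattice. As $\HH(\xi)<1\le\cH(\xi)$, the element $\xi$ does have a pole at $v'$. Hence $\cH(\xi)=p_v\HH(\xi)\ll p_v^{(r-2)/(r-1)}$. On $K'\oplus K=K^r$ consider the regular form
$$F(y,X_r)=\operatorname{Tr}_{K'/K}(\xi y^2)-c\operatorname{Tr}_{K'/K}(\xi)X_r^2,\qquad c\in K^\times.$$
At a real place, the first summand is a sum of hyperbolic planes and at most one line. Choosing the signs of $c$ suitably, with $c$ in a fixed finite set, we therefore obtain $s=\lfloor r/2\rfloor$. Replacing $c$ by $cc_0$ if necessary, we may also assume that $c$ is a nonsquare unit at $v$. Then $H(F)\ll p_v^{(r-2)/(r-1)}$, and $F$ is isotropic by the Hasse--Minkowski theorem.

Modulo $\varpi_v$, the form $\varpi_vF$ is a unit multiple of $y_{v'}^2-cX_r^2$. So every zero which is primitive at $v$ has $X_r\equiv0\pmod{\varpi_v}$. If $X_r\ne0$, the product formula shows that its height is at least $p_v\gg H(F)^{(r-1)/(r-2)}$.
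\end{proof}

\begin{rem}\label{fail}
Let $K=\mathbb Q$ and $u=3^{-k}$ with $k\ge1$. The isotropic form
$$F=(X_2-uX_1)^2-2(X_3-uX_2)^2+3u^2X_4^2-X_1X_4$$
has $r=4$, $s=2$ and $H(F)\asymp3^{2k}$. At a zero with $X_4=1$, the number $|X_1|_3$ is the largest of $|X_2-uX_1|_3^2$, $|X_3-uX_2|_3^2$ and $3^{2k-1}$. Hence $|X_3|_3=|u^2X_1|_3\ge3^{4k-1}$, and the zero has height $\gg H(F)^2$. Since $e(4,2)=3/2$, the bound \eqref{bound} fails here.
\end{rem}

\end{document}
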